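\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bmix}{\beta^{\mathrm{mix}}}

\begin{document}

\title{Gaussian Noise is Least Favourable:\\ Sharp Multiscale Change Point Detection\\ in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Sharp detection boundaries in high dimension are usually derived for independent Gaussian noise with known covariance, and the tests attaining them depend on this assumption. We prove that it can be replaced by a sub-Gaussian upper bound at no first-order cost. For an arbitrary set of alternatives in $\R^d$, whatever can be detected consistently from $(1-\eta)n$ observations with standard Gaussian noise can be detected from $n$ observations with unknown sub-Gaussian martingale difference noise, provided that $n\ge C_\eta\log(2d)$. Some condition on the dimension is necessary, even for a comparison up to constants. As a consequence, we obtain the minimax boundary for multiscale change point detection, including its constant, in every separable Banach space. The space may vary with the sample size, and the sub-Gaussian errors may be dependent and non-stationary. The proof uses no Gaussian approximation. It shows that every observation advances a Gaussian information curve by one Euler step.
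\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_N$ be observations in a real, separable Banach space $(\B,\|\cdot\|)$, generated as
\begin{equation}\label{e:model}
X_i=\varepsilon_i+\sum_{k=1}^{K+1}\mu^{(k)}\,\mathbb I\{c_{k-1}<i\le c_k\},\qquad 0=c_0<c_1<\dots<c_{K+1}=N,
\end{equation}
with centered errors $\varepsilon_i$. The $k$th change has spacing and size
\[
\delta_k:=\min(c_k-c_{k-1},\,c_{k+1}-c_k),\qquad \Delta_k:=\|\mu^{(k+1)}-\mu^{(k)}\|>0 .
\]
Every object, including the space $\B$, may depend on $N$. Kutta, Dette and Wang \cite{KDW} construct simultaneous confidence intervals for the changes in this model. For Gaussian noise they detect changes with $\delta_k^{1/2}\Delta_k\gg\log^{1/2}(N)$, which matches the known rate for scalar data. They point out that comparable optimality results are lacking for heavier tails and for dependent data. Moreover, the scalar rate is no longer the right benchmark when the noise is spread over many directions. We answer two questions.
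\begin{itemize}
\item[1)] What is the exact size of the smallest detectable change, for a given norm and a given sub-Gaussian bound on the noise?
\item[2)] How much is lost because the errors are non-Gaussian, dependent, non-stationary and of unknown law?
\end{itemize}
To first order, nothing is lost. This turns out to be a general fact about testing a mean.

\smallskip
\textbf{Key contributions}
\begin{itemize}
\item[(i)] We prove a finite-sample \emph{comparison principle for tests} (Theorems \ref{t:main} and \ref{t:info}). For every set of alternatives in $\R^d$, Gaussian noise is least favourable among sub-Gaussian martingale differences, up to a factor $1+o(1)$ in the sample size, once $n\gg\log(2d)$. No convexity, symmetry or sparsity is required of the alternatives, and the coordinates of the noise may be dependent.
\item[(ii)] We show that no dimension-free version exists, even if an arbitrary constant factor may be lost (Proposition \ref{p:dim}).
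\item[(iii)] We show that the detection boundary in model \eqref{e:model} is
\[
\sqrt{\delta_k/2}\,\Delta_k=r\big(\log(N/\delta_k)\big),
\]
where the function $r$ is defined by a single Gaussian element of $\B$ (Theorem \ref{t:sharp}). The procedure attaining it also yields simultaneous confidence intervals with finite-sample guarantees (Theorem \ref{t:cp}).
\end{itemize}
The results are information-theoretic. Our tests come from a minimax argument, and we do not claim that they can be computed efficiently. They require a known sub-Gaussian bound, so heavy tails are not covered.

\smallskip
\textbf{Paper structure} After a review of earlier work, Section \ref{s:comp} presents the comparison principle and Section \ref{s:cp} applies it to change points. All proofs are collected in Section \ref{s:proofs}.

\subsection{Related literature}

\textbf{Detection in Gaussian noise} Exact boundaries are known for smoothness classes \cite{IS}, sparse vectors \cite{DJ}, submatrices \cite{BI} and multiscale alternatives \cite{DS,CW}, among others. General sets of alternatives are studied in \cite{APV}. If the set of alternatives is convex, a linear statistic is optimal and the passage to sub-Gaussian noise is classical \cite{JN}. The complement of a ball, which is the alternative relevant for \eqref{e:model}, is not convex.

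\textbf{Change points beyond Gaussian noise} Multiscale theory for dependent, non-stationary, sub-Gaussian scalar data is developed in \cite{KM}. The approach of \cite{KDW} is extended to the maximum norm in high dimension in \cite{BTDK}. For sparse changes, the Gaussian minimax rates are given in \cite{LGS,PCV}. Under sub-Gaussian noise, the procedure of \cite{PCV} is optimal in most sparsity regimes but leaves a gap. It has been suggested that closing it might require using the exact noise distribution; see also the discussion in \cite[Section 2.3]{LCWY}. The latter paper uses sample splitting and finds that a logarithmic minimal spacing improves the rates under heavier tails. These results concern specific alternatives and hold up to constants or logarithmic factors. Our comparison principle shows that, for local tests based on at least $C\log(2d)$ observations, there is no sub-Gaussian gap for any set of alternatives.

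\textbf{Comparison theorems and techniques} Talagrand's theorem \cite{Tal} and its convex order form \cite{vH} bound convex functions of a sub-Gaussian vector by those of a Gaussian vector, up to a constant. Such bounds control the level of a test. They do not control its power against signals that are smaller than the norm of the noise. Our proof uses mixtures of exponential supermartingales \cite{Rob,RW} and the I-MMSE identity \cite{GSV}. Auxiliary Gaussian observations are familiar from stochastic localization \cite{EM}, and the use of reverse hypercontractivity for strong converses is due to \cite{LHV}. To our knowledge, the recursion \eqref{e:euler} and its use to compare testing problems are new.

\section{A comparison principle for tests}\label{s:comp}

\subsection{Notations and mathematical preliminaries}

We write $|\cdot|$ for the Euclidean norm, $Z$ for a standard Gaussian vector in $\R^d$, $\mathcal L(\cdot)$ for the law of a random variable and $\KL$ for the Kullback--Leibler divergence. The notation $a_N\ll b_N$ means $a_N/b_N\to0$.

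\textbf{The noise class} For $\mu\in\R^d$, let $\cS_n(\mu)$ be the set of laws of $(X_1,\dots,X_n)$ such that
\begin{equation}\label{e:subg}
\E\big[\exp\langle\theta,X_j-\mu\rangle\,\big|\,X_1,\dots,X_{j-1}\big]\le \exp(|\theta|^2/2),\qquad \theta\in\R^d,\ 1\le j\le n .
\end{equation}
This set is convex and contains $\mathcal N(\mu,I)^{\otimes n}$. For $T\subset\R^d$, a \emph{robust $(\alpha,\beta)$-test} is a measurable map $\phi:(\R^d)^n\to\{0,1\}$ with
\[
\sup_{P\in\cS_n(0)}P(\phi=1)\le\alpha,\qquad \sup_{\mu\in T}\ \sup_{P\in\cS_n(\mu)}P(\phi=0)\le\beta .
\]

\textbf{The Gaussian benchmark} The \emph{Gaussian problem with sample size} $s\ge0$ is to test $\mu=0$ against $\mu\in T$ from $Y_s=\sqrt s\,\mu+Z$. For a finitely supported prior $\pi$, and $\mu\sim\pi$ independent of $Z$, we define the information curves
\[
H_\pi(s):=\KL\big(\mathcal L(Y_s)\,\|\,\mathcal L(Z)\big),\qquad H_T(s):=\inf_{\pi(T)=1}H_\pi(s).
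\]

\subsection{Theoretical analysis}

The following theorem is our main result.

\begin{theo}\label{t:main}
Let $T\subset\R^d$ be arbitrary, $\kappa\in(0,1/5)$ and $n\ge2\kappa^{-2}\log(6d)$. Suppose that the Gaussian problem with sample size $(1-5\kappa)n$ admits a test with level $\alpha_0$ and power at least $p>0$ on $T$. Then, for every $\beta\in(0,1)$, there is a robust $(\alpha,\beta)$-test based on $n$ observations with
\[
\alpha=4\,\alpha_0\Big(\frac{2}{p\beta}\Big)^{1/\kappa}.
\]
\end{theo}

The level changes by a factor that does not depend on $T$, $d$, $n$ or $\alpha_0$. This is what multiscale methods need, since they run many tests at very small levels.

Now take a sequence of problems with $\log(2d)\ll n$, and choose $\beta=\alpha_0^{\kappa/2}$. If both Gaussian error probabilities tend to zero at sample size $(1-\eta)n$ for some fixed $\eta>0$, then both robust error probabilities tend to zero at sample size $n$. Conversely, a robust test also works for Gaussian noise. Hence \emph{every sharp Gaussian detection boundary is also the minimax boundary for the class \eqref{e:subg}, with the same constant}.

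The Gaussian test itself cannot be reused. For $T=\{\mu:|\mu|\ge\rho\}$ it rejects when $n|\bar X|^2$ exceeds $d+C\sqrt d$, and it detects $n\rho^2\asymp\sqrt d$. If the noise has covariance $0.99\,I$, the same test needs $n\rho^2\asymp d$. In this example a U-statistic repairs the defect. Theorem \ref{t:main} says that a repair exists for every $T$.

We deduce Theorem \ref{t:main} from the following version, which is convenient in applications.

\begin{theo}\label{t:info}
Let $T\subset\R^d$, $\kappa\in(0,1/4)$, $\alpha,\beta\in(0,1)$ and $n\ge2\kappa^{-2}\log(6d)$. A robust $(\alpha,\beta)$-test based on $n$ observations exists whenever
\[
H_T\big((1-4\kappa)n\big)\ge\log(4/\alpha)+\kappa^{-1}\log(2/\beta).
\]
\end{theo}

\textbf{The role of the dimension} Talagrand's comparison theorem is dimension-free. For tests, no such statement is true.

\begin{prop}\label{p:dim}
For all $s>0$ and $\eta\in(0,1)$ there is a number $D_0$ with the following property. Put $D_{k+1}:=\exp(9D_k)$. For each $n\ge1$ there are $d\le D_n$ and a finite set $T\subset\R^d$ such that:
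\begin{itemize}
\item[i)] the Gaussian problem with sample size $s$ admits a test with level $\eta$ and power at least $1-\eta$ on $T$;
\item[ii)] every robust $(\alpha,\beta)$-test based on $n$ observations has $\alpha+\beta\ge1-\eta$.
\end{itemize}
\end{prop}

The smallest sample size at which the comparison holds for all $T$ therefore lies between the orders $\log^*d$ (the iterated logarithm) and $\log d$. We do not determine its exact order.

\section{An application to multiscale change point detection}\label{s:cp}

\subsection{Statistical methodology}

We return to model \eqref{e:model}. Let $G\ne0$ be a centered Gaussian element of $\B$. For $f$ in the dual space $\B'$ put $q(f):=\E f(G)^2$, and let $\sigma^2:=\sup_{\|f\|\le1}q(f)$.

\begin{assumption}\label{a:noise}
For some integer $m\ge1$, all intervals $I\subset\{1,\dots,N\}$ and all $f\in\B'$,
\[
\E\exp f\Big(\sum_{i\in I}\varepsilon_i\Big)\le\exp\Big(\frac{|I|+m}{2}\,q(f)\Big).
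\]
\end{assumption}

Thus $q$ acts as an upper bound for the long-run covariance, and $m$ as a range of dependence. Stationarity is not required. We denote by $\bmix(m)$ the coefficient of absolute regularity. It is the maximum over $k$ of the total variation distance between the joint law of $(\varepsilon_i)_{i\le k}$ and $(\varepsilon_i)_{i\ge k+m}$ and the product of their laws. Independent copies of $G$ satisfy the assumption, with $m=1$ and $\bmix(1)=0$.

\textbf{The Gaussian radius} Let $\B_G:=\{\E[f(G)G]:f\in\B'\}$, a dense subspace of the Cameron--Martin space. For $t>0$ define
\begin{equation}\label{e:radius}
r(t):=\sup\Big\{\min\|\mu\|\ :\ \KL\big(\mathcal L(\mu+G)\,\|\,\mathcal L(G)\big)\le t\Big\}.
\end{equation}
Here $\mu$ ranges over random variables that are independent of $G$ and take finitely many values in $\B_G$, and the minimum is taken over these values. We show in Section \ref{s:banach} that
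\begin{equation}\label{e:rbounds}
\sigma\sqrt{2t}\le r(t)\le\E\|G\|+\sigma\sqrt{2t},\qquad r(ct)\le\sqrt c\,r(t)\quad(c\ge1).
\end{equation}
The upper bound can be far too large. If $\B$ is a Hilbert space and $G$ has covariance operator $\Sigma$, then
\begin{equation}\label{e:hilbert}
r(t)^2\le2\|\Sigma\|_{\mathrm{HS}}\sqrt t+2\sigma^2t .
\end{equation}

\textbf{Effective dimension} For $\tau>0$, let $d(\tau)$ be the least $d\ge1$ for which there are $f_1,\dots,f_d\in\B'$ such that the $f_i(G)$ are independent standard normal variables and
\[
\E\big\|G-\E[G\mid f_1(G),\dots,f_d(G)]\big\|\le\tau\sigma .
\]
This number is finite by martingale convergence, and it is at most $\dim\B$. Only its logarithm will matter.

\begin{prop}\label{p:local}
There is a universal constant $C_0$ with the following property. Let $\kappa\in(0,1/10]$, $\alpha\in(0,1)$ and $n\ge2\kappa^{-2}\log(6d(\kappa/C_0))$. There is a measurable map $\phi_\alpha:\B^n\to\{0,1\}$ such that, for all independent $W_1,\dots,W_n$ with $\E\exp f(W_j-\mu)\le\exp(q(f)/2)$ for all $f\in\B'$:
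\begin{itemize}
\item[i)] if $\mu=0$, then $\PR(\phi_\alpha=1)\le\alpha$;
\item[ii)] if $\beta\in(0,1)$ and $\sqrt n\|\mu\|\ge(1+5\kappa)\,r\big(\log(1/\alpha)+3\kappa^{-1}\log(2/\beta)\big)$, then $\PR(\phi_\alpha=0)\le\beta$.
\end{itemize}
\end{prop}

\textbf{A detection algorithm} Fix $\alpha,\eta\in(0,1)$, and put $\kappa:=\eta/20$ and $n:=\lceil2\kappa^{-2}\log(6d(\kappa/C_0))\rceil$. For $i\ge0$ let
\[
\ell_i:=\lceil(1+\kappa)^im/\kappa\rceil,\qquad w_i:=n(\ell_i+m),\qquad g_i:=\lceil\kappa n\ell_i\rceil .
\]
The \emph{windows} of scale $i$ are the integer intervals $J=(u,u+2w_i+g_i]\subset(0,N]$, where $u$ is a multiple of $g_i$. A window consists of two arms of length $w_i$ and a central gap of length $g_i$. We proceed as follows.
\begin{enumerate}
\item In each window, form for $j=1,\dots,n$ the blocks $A_j:=u+(j-1)(\ell_i+m)+\{1,\dots,\ell_i\}$ and $B_j:=A_j+w_i+g_i$, and the contrasts
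\[
W_j:=\frac{\sum_{l\in B_j}X_l-\sum_{l\in A_j}X_l}{\sqrt{2(\ell_i+m)}} .
\]
\item Reject the window if $\phi_{\alpha_i}(W_1,\dots,W_n)=1$, where
\[
\alpha_i:=c_\kappa\,\alpha\,(g_i/N)^{1+\kappa},\qquad c_\kappa:=4^{-\kappa}\big(1-(1+\kappa)^{-\kappa}\big).
\]
\item Go through the rejected windows in order of increasing length. Keep a window if it is disjoint from all windows kept so far. The kept windows form the output $\mathbf C$.
\end{enumerate}
Scale-dependent calibration goes back to \cite{DS}, and Step 3 is a bottom-up selection of the kind used in \cite{PCV,KDW}. We say that an interval \emph{contains} the change $c_k$ if both $c_k$ and $c_k+1$ belong to it.

\subsection{Theoretical analysis}

\textbf{Weak and strong localization} The next result holds for every $N$.

\begin{theo}\label{t:cp}
Suppose that Assumption \ref{a:noise} holds. There is a constant $C$, depending only on $\eta$, such that the following is true with
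\[
h_0:=Cm\log\big(2d(1/C)\big),\qquad \zeta:=CN\bmix(m)/m .
\]
\begin{itemize}
\item[i)] With probability at least $1-\alpha-\zeta$, every interval in $\mathbf C$ contains a change.
\item[ii)] Let $\mathcal K\subset\{1,\dots,K\}$. For $k\in\mathcal K$ let $h_k\in[h_0,\delta_k]$ and $\beta_k\in(0,1)$ satisfy
\begin{equation}\label{e:energy}
\sqrt{h_k/2}\;\Delta_k\ge(1+\eta)\,r\Big(\log\frac N{h_k}+C\log\frac2{\alpha\beta_k}\Big).
\end{equation}
With probability at least $1-\sum_{k\in\mathcal K}\beta_k-\zeta$, the set $\mathbf C$ includes, for every $k\in\mathcal K$, an interval of length at most $2h_k$ inside $(c_k-3h_k,c_k+3h_k]$. If $3h_k\le\delta_k$, then on the event in i) this interval contains $c_k$ and no other change.
\end{itemize}
\end{theo}

Nothing is assumed about the changes outside $\mathcal K$. To localize all changes, take $\beta_k=\alpha h_k/N$ and note that $\sum_k h_k\le N$. By \eqref{e:rbounds}, condition \eqref{e:energy} then follows from $\sqrt{h_k}\Delta_k\ge C'r(\log(N/(\alpha h_k)))$, with $C'$ depending only on $\eta$. If this holds with $h_0\le h_k\le\delta_k/3$ for all $k$, then with probability at least $1-2\alpha-2\zeta$ the output consists of exactly $K$ intervals, one for each change.

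\textbf{The exact detection boundary} For the detection of a given change, the constant in \eqref{e:energy} cannot be improved.

\begin{theo}\label{t:sharp}
Fix $\alpha,\eta\in(0,1)$, and let $h=h_N\ll N$ be positive integers. The space $\B$, the law of $G$ and the integer $m$ may depend on $N$.
\begin{itemize}
\item[i)] Suppose that Assumption \ref{a:noise} holds, that $N\bmix(m)/m\to0$ and that $h\gg m\log(2d(\tau))$ for each fixed $\tau>0$. Then every interval in $\mathbf C$ contains a change, with probability at least $1-\alpha-o(1)$. If a change satisfies $\delta_k\ge h$ and
\[
\sqrt{h/2}\;\Delta_k\ge(1+2\eta)\,r\big(\log(N/h)\big),
\]
then $\mathbf C$ includes an interval inside $(c_k-3h,c_k+3h]$ with probability tending to $1$.
\item[ii)] Suppose that the errors are independent copies of $G$. There is a prior on mean sequences, each having a change with $\delta_k=h$ and
\[
\sqrt{h/2}\;\Delta_k\ge(1-\eta)\,r\big(\log(N/h)\big),
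\]
such that the total variation distance between the law of the data and the law of pure noise tends to $0$.
\end{itemize}
\end{theo}

For independent errors in $\R^d$, with any norm, the only requirement on the spacing is $\log(2d)\ll h\ll N$. For geometrically mixing errors, it suffices that $\log(N)\log(2d)\ll h\ll N$, provided Assumption \ref{a:noise} holds with $m$ of order $\log N$.

If $G$ is fixed, then \eqref{e:rbounds} gives the boundary $h\Delta_k^2=4\sigma^2\log(N/h)$. If $G$ is standard Gaussian in Euclidean $\R^d$ with $d\gg\log(N/h)$, then by \eqref{e:hilbert} it suffices that $h\Delta_k^2$ is of order $\sqrt{d\log(N/h)}$. In contrast, a scan that thresholds the norm of a difference of partial sums needs the order $d$ to work over the whole noise class.

\section{Proofs and technical details}\label{s:proofs}

We use the following known results.
\begin{itemize}
\item[(T1)] \emph{Donsker--Varadhan inequality.} For $P$-integrable $\psi$, we have $\int\psi\,dP\le\KL(P\|Q)+\log\int e^\psi dQ$.
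\item[(T2)] \emph{I-MMSE identity} \cite{GSV}. For finitely supported $\pi$, the function $H_\pi(s)=\frac s2\E|\mu|^2-I(\mu;Y_s)$ satisfies
\[
H_\pi(0)=0,\qquad H_\pi'(s)=\tfrac12\,\E\big|\E[\mu\mid Y_s]\big|^2 ,
\]
and $H_\pi'$ is non-decreasing. Hence $H_\pi(cs)\ge cH_\pi(s)$ and $H_T(cs)\ge cH_T(s)$ for $c\ge1$.
\item[(T3)] \emph{Minimax theorem} \cite{Fan}. Let $A$ be compact and convex, and let $B$ be convex. If $\Psi:A\times B\to\R$ is affine in each argument and continuous in the first, then $\max_A\inf_B\Psi=\inf_B\max_A\Psi$.
\item[(T4)] \emph{Reverse hypercontractivity} \cite{Bor}. Let $g\ge0$ be bounded and measurable, $\kappa\in(0,1)$ and $\bar g(z):=\E g(\sqrt{1-\kappa}\,z+\sqrt\kappa Z)$. Then $\E\log\bar g(Z)\ge\kappa^{-1}\log\E[g(Z)^\kappa]$.
\item[(T5)] \emph{Talagrand's comparison theorem} (\cite{Tal}; for the tail form see \cite[Theorems 8.5.5 and 8.6.1]{Ver}). There is a universal constant $C_0$ with the following property. If $G'$ is centered Gaussian in $\B$ and $\E e^{f(\xi)}\le\E e^{f(G')}$ for all $f\in\B'$, then $\PR(\|\xi\|>C_0\sqrt t\,\E\|G'\|)\le e^{-t}$ for $t\ge1$.
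\end{itemize}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:info}}

The heart of the paper is the next lemma. Let $\cS^{ac}_n(\mu)$ consist of the laws in $\cS_n(\mu)$ that have a Lebesgue density. We write $P\phi$ for $\int\phi\,dP$.

\begin{lem}\label{l:core}
Let $\kappa\in(0,1/2)$, $\alpha,\beta\in(0,1)$ and $T\subset\{\mu:|\mu|^2\le L\}$. Suppose that
\begin{equation}\label{e:corecond}
H_T\big((1-2\kappa)n\big)>\log\frac1\alpha+\frac1\kappa\log\frac1\beta+\frac L{2\kappa}e^{-n\kappa^2/2}.
\end{equation}
Then there is a measurable $\phi$ with values in $[0,1]$ such that $Q\phi\le\alpha$ for all $Q\in\cS_n^{ac}(0)$, and $P\phi\ge1-\beta$ for all $P\in\cS_n^{ac}(\mu)$ and $\mu\in T$.
\end{lem}

\textbf{Outline} If no test exists, duality yields an alternative under which no betting strategy that is valid under the null can gain much. After $j$ observations, we consider the information curve $h_j$ of the posterior of $\mu$. We show that the next observation raises this curve from $h_j$ to almost $h_j+h_j'$, apart from what a bettor could have gained from it. After $n$ such Euler steps, the curve has in effect been shifted by almost $n$. A Laplace transform makes this precise.

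\begin{proof}
Suppose that no such $\phi$ exists.

\textbf{Step I: Duality.} Let $\Phi$ be the set of $\phi\in L^\infty(\R^{dn})$ with $0\le\phi\le1$ and $Q\phi\le\alpha$ for all $Q\in\cS^{ac}_n(0)$. It is convex and weak$^*$ compact. By (T3) and the convexity of the sets $\cS_n^{ac}(\mu)$, there is a finite mixture
\[
P=\sum_{\mu\in T}\pi(\mu)P_\mu,\qquad P_\mu\in\cS_n^{ac}(\mu),\qquad\text{with}\qquad \max_{\phi\in\Phi}P\phi<1-\beta .
\]
Call a measurable function $e\ge0$ an \emph{e-variable} if $Qe\le1$ for all $Q\in\cS^{ac}_n(0)$. For such $e$ we have $\min(\alpha e,1)\in\Phi$, and
\[
P\min(\alpha e,1)=\min_{0\le v\le1}P(\alpha ve+1-v).
\]
We apply (T3) again, to the weak$^*$ compact set $\{0\le v\le1\}\subset L^\infty(P)$ and the convex set of bounded e-variables. This gives a single $v$ with $P(\alpha ve+1-v)\le1-\beta$ for all bounded e-variables $e$. The choice $e=0$ shows that $Pv\ge\beta$, and in general $\alpha P(ve)\le Pv$.

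Let $\PR$ be the joint law of $(\mu,X)$ under the mixture, where $X=(X_1,\dots,X_n)$. Define $d\PR':=(v(X)/Pv)\,d\PR$. By monotone convergence,
\begin{equation}\label{e:dual}
\frac{d\PR'}{d\PR}\le\frac1\beta,\qquad \E'e(X)\le\frac1\alpha\quad\text{for every e-variable }e .
\end{equation}

Put $\cF_j:=\sigma(X_1,\dots,X_j)$. Under $\PR'$ the noise has a drift $b_j:=\E'[X_j-\mu\mid\mu,\cF_{j-1}]$. By Fatou's lemma, \eqref{e:subg} holds almost surely for all $\theta$ simultaneously. We may therefore apply (T1) with $\psi(x)=\langle b_j,x-\mu\rangle$. It shows that $|b_j|^2/2$ is at most the divergence between the conditional laws of $X_j$ given $(\mu,\cF_{j-1})$ under $\PR'$ and under $\PR$. The chain rule yields
\begin{equation}\label{e:drift}
\frac12\sum_{j=1}^n\E'|b_j|^2\le\KL(\PR'\|\PR)\le\log\frac1\beta .
\end{equation}

\textbf{Step II: One Euler step.} From now on we work under $\PR'$. Let $Z$ be independent of $(\mu,X)$, and put $Y_s:=\sqrt s\,\mu+Z$. Let $\pi_j$ be the conditional law of $\mu$ given $\cF_j$. We fix a Borel version that is defined for all values of the observations and is supported in the support of $\pi$. Let $\nu_{j,s}$ be the corresponding conditional law of $Y_s$, and put
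\[
a_{j,s}(y):=\E'[\mu\mid Y_s=y,\cF_j],\qquad h_j(s):=\E'H_{\pi_j}(s).
\]
Then $|a_{j,s}|^2\le L$. By (T2),
\begin{equation}\label{e:hprime}
h_j(0)=0,\qquad h_j'(s)=\tfrac12\E'|a_{j,s}(Y_s)|^2\in[0,L/2].
\end{equation}
Since $\nu_{j-1,s}=\E'[\nu_{j,s}\mid\cF_{j-1}]$, we also have
\begin{equation}\label{e:chain}
h_j(s)-h_{j-1}(s)=\E'\,\KL(\nu_{j,s}\|\nu_{j-1,s}).
\end{equation}

Now define the following functions of $X_1,\dots,X_j$:
\[
e_{j,s}:=\int\exp\Big(\langle a_{j-1,s}(y),X_j\rangle-\tfrac12|a_{j-1,s}(y)|^2\Big)\,\nu_{j-1,s}(dy).
\]
Their logarithms are integrable, because $|\log e_{j,s}|\le\sqrt L|X_j|+L/2$. Under every law in $\cS_n(0)$, the conditional expectation of $e_{j,s}$ given $\cF_{j-1}$ is at most $1$, by \eqref{e:subg}. Hence $\prod_{j\in I}e_{j,s_j}$ is an e-variable, for every $I\subset\{1,\dots,n\}$ and all deterministic $s_j\ge0$. Jensen's inequality and \eqref{e:dual} give
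\begin{equation}\label{e:gain}
\sum_{j=1}^n\gamma_j\le\log\frac1\alpha,\qquad\text{where}\quad\gamma_j:=\max\Big(0,\ \sup_{s\ge0}\E'\log e_{j,s}\Big).
\end{equation}

Fix $j$ and $s$, and write $a:=a_{j-1,s}(Y_s)$. We apply (T1) to the pair $\nu_{j,s},\nu_{j-1,s}$ and to the exponent in $e_{j,s}$. After taking expectations and using \eqref{e:chain}, we obtain
\[
h_j(s)-h_{j-1}(s)+\gamma_j\ge\E'\langle a,X_j\rangle-\tfrac12\E'|a|^2 .
\]
The vector $a$ is a function of $(\mu,Z,X_1,\dots,X_{j-1})$, and $Z$ is independent of $(\mu,X)$. Moreover, $a$ is a conditional expectation of $\mu$. Therefore
\[
\E'\langle a,X_j\rangle=\E'\langle a,\mu+b_j\rangle=\E'|a|^2+\E'\langle a,b_j\rangle\ge\Big(1-\frac\kappa2\Big)\E'|a|^2-\frac{\E'|b_j|^2}{2\kappa}.
\]
Together with \eqref{e:hprime}, this proves the recursion
\begin{equation}\label{e:euler}
h_j(s)+\gamma_j+\frac{\E'|b_j|^2}{2\kappa}\ \ge\ h_{j-1}(s)+(1-\kappa)\,h_{j-1}'(s),\qquad s>0 .
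\end{equation}

\textbf{Step III: Solving the recursion.} Put
\[
R_j:=\sum_{i=j+1}^n\Big(\gamma_i+\frac{\E'|b_i|^2}{2\kappa}\Big)\ge0,\qquad u_j(s):=\max\big(h_j(s)-R_j,\,0\big).
\]
Each $u_j$ is Lipschitz and non-decreasing, and $u_j(0)=0$. We claim that
\[
u_j\ge u_{j-1}+(1-\kappa)u_{j-1}'\qquad\text{almost everywhere}.
\]
Where $u_{j-1}>0$, this follows from \eqref{e:euler}. Almost everywhere on $\{u_{j-1}=0\}$, the right side vanishes.

Let $U_j:=\int_0^\infty e^{-\kappa s}u_j(s)\,ds$. Integration by parts gives $U_j\ge(1+\kappa-\kappa^2)U_{j-1}$. Since $\log(1+\kappa-\kappa^2)\ge\kappa-\frac32\kappa^2$, it follows that
\[
U_n\ge\exp\big(n\kappa-\tfrac32n\kappa^2\big)\,U_0 .
\]
By \eqref{e:hprime}, we have $U_n\le L/(2\kappa^2)$. By monotonicity, $U_0\ge\kappa^{-1}e^{-\kappa s_0}u_0(s_0)$ for $s_0:=(1-2\kappa)n$. Hence
\[
h_0(s_0)\le R_0+u_0(s_0)\le R_0+\frac L{2\kappa}e^{-n\kappa^2/2}.
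\]
Now $R_0\le\log(1/\alpha)+\kappa^{-1}\log(1/\beta)$ by \eqref{e:drift} and \eqref{e:gain}. Also $h_0=H_{\pi_0}\ge H_T$, because $\pi_0$ is finitely supported in $T$. This contradicts \eqref{e:corecond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:info}]
Put $\Gamma:=\log(4/\alpha)+\kappa^{-1}\log(2/\beta)\ge1$ and $L:=(8d+16\Gamma)/n$.

\emph{Large means.} Under a law in $\cS_n(\mu)$, the vector $\xi:=\sqrt n(\bar X-\mu)$ satisfies $\E e^{\langle\theta,\xi\rangle}\le e^{|\theta|^2/2}$. Taking $\theta=Z/\sqrt2$ and averaging over $Z$ gives $\E e^{|\xi|^2/4}\le2^{d/2}$. Thus $\PR(|\xi|^2\ge2d+4\Gamma)\le e^{-\Gamma}$. The test $\phi_1:=\mathbb I\{n|\bar X|^2\ge2d+4\Gamma\}$ therefore has level $\alpha/4$, and type II error at most $\beta$ when $|\mu|^2>L$.

\emph{Small means.} Let $T':=\{\sqrt{1-\kappa}\,\mu:\mu\in T,\ |\mu|^2\le L\}$, which we may assume to be non-empty. By (T2),
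\[
H_{T'}\big((1-2\kappa)n\big)\ge H_T\big((1-3\kappa)n\big)\ge(1+\kappa)\Gamma .
\]
The assumption on $n$ gives $n\kappa>2/\kappa$ and $e^{-n\kappa^2/2}\le1/(6d)$, so that
\[
\frac L{2\kappa}e^{-n\kappa^2/2}\le\frac{12\,d\,\Gamma}{n\kappa}\cdot\frac1{6d}<\kappa\Gamma .
\]
Hence Lemma \ref{l:core} provides a function $\phi$ for $T'$, with error bounds $\alpha/4$ and $\beta/2$.

Let $\tilde X_j:=\sqrt{1-\kappa}\,X_j+\sqrt\kappa Z_j$, with independent standard Gaussian vectors $Z_j$. If the law of $X$ is in $\cS_n(\mu)$, then the law of $\tilde X$ is in $\cS_n^{ac}(\sqrt{1-\kappa}\,\mu)$. Define $\phi_2:=\mathbb I\{\E[\phi(\tilde X)\mid X]\ge1/2\}$. By Markov's inequality, $\phi_2$ has level $\alpha/2$, and type II error at most $\beta$ for $\mu\in T$ with $|\mu|^2\le L$. The test $\max(\phi_1,\phi_2)$ has the required properties.
\end{proof}

\begin{lem}\label{l:conv}
Suppose that the Gaussian problem with sample size $s$ admits a possibly randomized test with level $e^{-t}$ and power at least $p>0$ on $T$. Then
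\[
H_T\big(s/(1-\kappa)\big)\ge t-\kappa^{-1}\log(1/p),\qquad \kappa\in(0,1).
\]
\end{lem}

\begin{proof}
Let $\phi$ be the test, define $\bar\phi$ as in (T4), and put $s':=s/(1-\kappa)$. Then $\E\bar\phi(Z)\le e^{-t}$. For $\mu\in T$ and $g:=\phi(\sqrt s\,\mu+\cdot)$ we have $\bar g(z)=\bar\phi(\sqrt{s'}\mu+z)$. Since $g^\kappa\ge g$, (T4) gives $\E\log\bar\phi(\sqrt{s'}\mu+Z)\ge\kappa^{-1}\log p$. Now average over a prior on $T$ and apply (T1) with $\psi=\log\bar\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\alpha<1$. Since $(1-5\kappa)/(1-\kappa)\le1-4\kappa$, Lemma \ref{l:conv} gives
\[
H_T\big((1-4\kappa)n\big)\ge\log\frac1{\alpha_0}-\frac1\kappa\log\frac1p=\log\frac4\alpha+\frac1\kappa\log\frac2\beta .
\]
Theorem \ref{t:info} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:dim}}

We take $D_0$ large, depending on $s$ and $\eta$. By induction on $k$ we construct, with $D=D_k$ and in some dimension $d\le D$:
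\begin{itemize}
\item[(a)] a finitely supported prior $\pi$ on $\{|\mu|^2\le D\}$, and a test for the Gaussian problem with sample size $s$ that has level $D^{-5}$ and $\pi$-average power at least $1/2$;
\item[(b)] finitely supported laws $P_\mu\in\cS_k(\mu)$ and $Q\in\cS_k(0)$ such that $P:=\sum_\mu\pi(\mu)P_\mu$ has a density $\Lambda$ with respect to $Q$, with $\Lambda\le e^D$ and $Q\Lambda^2\le2$.
\end{itemize}
For $k=0$ there are no observations. We take $d=1$, $\mu=\sqrt{D_0}$ and the test $\mathbb I\{Y_s\ge\sqrt{sD_0}\}$.

For the induction step, put $p:=e^{-4D}$ and $M:=\lceil e^{8D}/D^2\rceil$. The new model has $M$ independent components of dimension $d$. Its dimension and the squared norms of its means are at most $MD\le D_{k+1}$.

\textbf{Step I: One component.} Let $\nu$ be the uniform law on $\{-\frac12,\frac12\}^d$. With probability $1-p$, the component has mean $0$ and its $k+1$ observations have law $Q\otimes\nu$. With probability $p$, it has mean $\mu\sim\pi$, its first $k$ observations have law $P_\mu$, and its last observation equals $\mu$. Given the mean, the law is in $\cS_{k+1}$ in both cases, and this property is inherited by the product of the components.

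Write $x$ for the first $k$ observations and $y$ for the last one. Let $\pi_x$ be the posterior of $\mu$ at stage $k$, and let $a(x)$ be its mean. One component has the law
\[
\tilde P(dx,dy)=Q(dx)\,\big[(1-p)\nu(dy)+p\Lambda(x)\pi_x(dy)\big].
\]
With $z(x,y):=p\Lambda(x)(1+4\langle a(x),y\rangle)$, we compare it with
\[
\tilde Q(dx,dy):=Q(dx)\,\big[(1-z(x,y))\nu(dy)+p\Lambda(x)\pi_x(dy)\big].
\]
On the support of $\nu$ we have $|z|\le e^{-3D}(1+2D)\le1/2$. Since $\nu$ has covariance $I/4$, the last bracket is a probability measure with mean zero. It is bounded above by $2\nu+e^{-3D}\pi_x$. We use $0\le e^u-1-u\le u^2e^{|u|}/2$ and $\sqrt D|\theta|\le D+|\theta|^2/4$ to bound its moment generating function by
\[
1+2\big(e^{|\theta|^2/8}-1\big)+\tfrac12De^{-2D}|\theta|^2e^{|\theta|^2/4}\le e^{|\theta|^2/4}\big(1+|\theta|^2/4\big)\le e^{|\theta|^2/2}.
\]
Thus $\tilde Q\in\cS_{k+1}(0)$. Moreover $\tilde P\le2\tilde Q$. Since $z$ has mean $p$ under $Q\otimes\nu$,
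\[
\chi^2(\tilde P\|\tilde Q)\le2\iint(z-p)^2\,dQ\,d\nu\le2p^2\,Q\big[\Lambda^2(1+4|a|^2)\big]\le20p^2D .
\]
The density of $\tilde P^{\otimes M}$ with respect to $\tilde Q^{\otimes M}$ is therefore at most $2^M\le e^{D_{k+1}}$. Its second moment is at most $\exp(20Mp^2D)\le e^{40/D}\le2$. This proves (b).

\textbf{Step II: The Gaussian test.} Apply the test of stage $k$ to each component and count the rejections. Under the null, the count is binomial with success probability $q_0\le D^{-5}$. Under the new prior, it is binomial with success probability $q_1\in[q_0+p/4,\,2D^{-5}]$. We reject if the count exceeds $M(q_0+p/8)$. By Bernstein's inequality, the level and the average type II error are both at most
\[
\exp(-Mp^2D^5/384)\le\exp(-D^3/384)\le D_{k+1}^{-5}.
\]
This proves (a).

\textbf{Step III: Conclusion.} At stage $n$, let $T$ be the set of points in the support of $\pi$ at which the Gaussian test has power at least $1-\eta$. Then i) holds. For large $D_0$, Markov's inequality gives $\pi(T^c)\le D_n^{-5}/\eta\le\eta/2$. By Step I, the total variation distance between $P$ and $Q$ is at most $(e^{40/D_0}-1)^{1/2}\le\eta/2$. Hence the mixture of the $P_\mu$ under $\pi(\cdot\mid T)$ is within distance $\eta$ of $Q$, which gives ii). \qed

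\subsection{Proof of Proposition \ref{p:local}}\label{s:banach}

\textbf{Coordinates} Let $f_1(G),\dots,f_d(G)$ be independent standard normal variables. Define the operators
\[
Fx:=(f_i(x))_{i\le d},\qquad Vy:=\sum_{i=1}^dy_i\,\E[f_i(G)G],\qquad R:=\mathrm{Id}-VF .
\]
Then $FV=I$ and $RV=0$, the variables $FG$ and $RG$ are independent, and $VFG=\E[G\mid FG]$. Observing $Vy+G$ is thus equivalent to observing $y+Z$ together with an independent variable whose law does not depend on $y$. In particular,
\begin{equation}\label{e:coord}
\KL\big(\mathcal L(\sqrt s\,Vy+G)\,\|\,\mathcal L(G)\big)=H_\pi(s)\qquad\text{for }y\sim\pi .
\end{equation}
By Gram--Schmidt orthogonalization, every finite subset of $\B_G$ lies in the range of such an operator $V$.

\textbf{Proof of \eqref{e:rbounds} and \eqref{e:hilbert}} The scaling inequality follows from \eqref{e:coord} and (T2). For the lower bound, take the deterministic vector $\mu=\sqrt{2t/q(f)}\,\E[f(G)G]$ with $\|f\|\le1$ and $q(f)>0$. Its divergence is $t$, and $\|\mu\|\ge f(\mu)=\sqrt{2tq(f)}$.

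For the upper bound, note that $\E\|\mu\|\le\E\|\mu+G\|$. Apply (T1) with $\psi=\lambda\|\cdot\|$, use the Gaussian concentration bound $\log\E e^{\lambda\|G\|}\le\lambda\E\|G\|+\lambda^2\sigma^2/2$, and optimize over $\lambda>0$.

In a Hilbert space, we have $\E\|\mu\|^2=\E\|\mu+G\|^2-\mathrm{tr}\,\Sigma$. Here we apply (T1) with $\psi=\lambda\|\cdot\|^2$ and the bound
\[
\log\E e^{\lambda(\|G\|^2-\mathrm{tr}\,\Sigma)}\le\frac{\lambda^2\|\Sigma\|_{\mathrm{HS}}^2}{1-2\lambda\sigma^2},\qquad 0<\lambda<\frac1{2\sigma^2}.
\]
The choice $1/\lambda=2\sigma^2+\|\Sigma\|_{\mathrm{HS}}/\sqrt t$ gives \eqref{e:hilbert}.

\textbf{Construction of the test} Let $C_0$ be the constant in (T5), and choose coordinates that attain $d=d(\kappa/C_0)$. First fix $\beta$, and put $t:=\log(8/\alpha)+\kappa^{-1}\log(2/\beta)$. By (T5) with $G'=RG$, and by \eqref{e:rbounds},
\[
\PR\big(\sqrt n\|R(\bar W-\mu)\|>\kappa r(t)\big)\le e^{-t}\le\min(\alpha/2,\beta).
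\]
The test $\mathbb I\{\sqrt n\|R\bar W\|>\kappa r(t)\}$ thus has level $\alpha/2$. Its type II error is at most $\beta$ if $\sqrt n\|R\mu\|>2\kappa r(t)$.

If instead $\sqrt n\|R\mu\|\le2\kappa r(t)$ and $\sqrt n\|\mu\|\ge(1+5\kappa)r(t)$, then $F\mu$ belongs to
\[
T:=\{y\in\R^d:\sqrt n\|Vy\|\ge(1+3\kappa)r(t)\}.
\]
For $\kappa\le1/10$ we have $(1-4\kappa)(1+3\kappa)^2>1$. So \eqref{e:radius} and \eqref{e:coord} imply $H_T((1-4\kappa)n)\ge t$. The law of $(FW_j)_{j\le n}$ is in $\cS_n(F\mu)$, and Theorem \ref{t:info} provides a robust $(\alpha/2,\beta)$-test for $T$. The maximum of the two tests has level $\alpha$, and type II error at most $\beta$ when $\sqrt n\|\mu\|\ge(1+5\kappa)r(t)$.

Finally, let $\phi_\alpha$ be the maximum of these tests over the parameter pairs $(\alpha2^{-i},2^{-i})$, $i\ge1$. It has level $\alpha$. Given $\beta$, choose $i$ with $\beta/2<2^{-i}\le\beta$. The corresponding value of $t$ is at most $\log(1/\alpha)+3\kappa^{-1}\log(2/\beta)$, which proves ii). \qed

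\subsection{Proof of Theorem \ref{t:cp}}

\textbf{Step I: Decoupling.} The $2n$ blocks of a window are at distance at least $m$ from each other. By induction on the number of blocks, the joint law of their error sums is within total variation distance $2n\bmix(m)$ of the product of the marginals. Under this product law, the $W_j$ are independent, and Assumption \ref{a:noise} gives $\E\exp f(W_j-\E W_j)\le\exp(q(f)/2)$.

There are at most $N/g_i$ windows of scale $i$, and
\begin{equation}\label{e:gi}
nm(1+\kappa)^i\le g_i\le4nm(1+\kappa)^i .
\end{equation}
Summed over all windows, the decoupling errors are therefore at most $4N\bmix(m)/(\kappa m)\le\zeta$.

\textbf{Step II: False detections.} If a window contains no change, then $\E W_j=0$ for all $j$. By \eqref{e:gi} and the choice of $c_\kappa$,
\[
\sum_{i:\,g_i\le N}\frac N{g_i}\,\alpha_i=c_\kappa\alpha\sum_{i:\,g_i\le N}(g_i/N)^\kappa\le\alpha .
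\]
Proposition \ref{p:local} and a union bound prove i).

\textbf{Step III: True detections.} For large $C$ we have $h_0\ge w_0+g_0$. Fix $k\in\mathcal K$, and let $i$ be the largest index with $w_i+g_i\le h_k$. For every index $l$ we have $w_l+g_l\le(1+3\kappa)n\ell_l$ and $\ell_{l+1}\le(1+2\kappa)\ell_l$. Hence
\[
h_k\le(1+2\kappa)(1+3\kappa)\,n\ell_i,\qquad g_i\ge\kappa h_k/2 .
\]
Choose the multiple $u$ of $g_i$ with $u+w_i\le c_k<u+w_i+g_i$. The resulting window $J_k$ lies in $(c_k-h_k,c_k+h_k]$, and its arms lie on opposite sides of $c_k$. Since $h_k\le\delta_k$, all its contrasts have the same mean $\mu$. As $m\le\kappa\ell_i$,
\[
\sqrt n\|\mu\|=\frac{\sqrt n\,\ell_i\,\Delta_k}{\sqrt{2(\ell_i+m)}}\ge e^{-3\kappa}\sqrt{h_k/2}\;\Delta_k .
\]
Let $t_k$ be the argument of $r$ in \eqref{e:energy}. For large $C$,
\[
\log(1/\alpha_i)+3\kappa^{-1}\log(2/\beta_k)\le(1+\kappa)t_k .
\]
Moreover, \eqref{e:rbounds} and $e^{9\kappa}\le1+\eta$ give
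\[
(1+5\kappa)\,r\big((1+\kappa)t_k\big)\le e^{6\kappa}r(t_k)\le e^{-3\kappa}(1+\eta)\,r(t_k)\le\sqrt n\|\mu\| .
\]
By Proposition \ref{p:local} and Step I, the windows $J_k$, which are distinct, are all rejected with probability at least $1-\sum_k\beta_k-\zeta$.

A rejected window $J_k$ is either kept, or it meets a kept window that is not longer. In both cases some $J\in\mathbf C$ has length at most $2h_k$ and lies in $(c_k-3h_k,c_k+3h_k]$. If $3h_k\le\delta_k$, then $c_k$ is the only change that $J$ can contain. On the event in i), it does contain a change. \qed

\subsection{Proof of Theorem \ref{t:sharp}}

Put $t:=\log(N/h)\to\infty$. Part i) follows from Theorem \ref{t:cp} with $h_k=h$ and $\beta_k=1/t$, because $r(t+O(\log t))\le(1+o(1))r(t)$ by \eqref{e:rbounds}. For part ii), let $\kappa:=\eta/4$.

\textbf{Step I: One location.} By \eqref{e:radius} and \eqref{e:coord}, there are coordinates $F,V$ and a finite set $T$ such that $H_T(1)\le t$ and $\|Vy\|\ge(1-\kappa)r(t)$ for $y\in T$. By (T2), we have $H_T(1-3\kappa)\le(1-3\kappa)t$.

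Put $s:=(1-\kappa)(1-3\kappa)$ and $B:=e^{(1-2\kappa)t}$. By Lemma \ref{l:conv}, every test of level $1/B$ in the Gaussian problem with sample size $s$ has minimal power at most $e^{-\kappa^2t}$ on $T$. By (T3) and compactness of the simplex, there is a prior $\pi$ on $T$ under which every such test has average power at most $e^{-\kappa^2t}$.

Let $\Lambda$ be the likelihood ratio of this mixture. The test $\mathbb I\{\Lambda>B\}$ has level $1/B$ by Markov's inequality. Therefore
\begin{equation}\label{e:trunc}
\E\big[\Lambda(Z)\,\mathbb I\{\Lambda(Z)>B\}\big]\le e^{-\kappa^2t}.
\end{equation}

\textbf{Step II: Many locations.} Let $M:=\lfloor N/(2h)\rfloor-1$, so that $M\ge e^t/4$ for large $N$. Draw $i$ uniformly from $\{1,\dots,M\}$, draw $y\sim\pi$ independently, and put $\nu:=\sqrt{2s/h}\,Vy$. Let the mean be $-\nu/2$ on $((2i-1)h,2ih]$, let it be $\nu/2$ on $(2ih,(2i+1)h]$, and let it be $0$ elsewhere. The change at $2ih$ has spacing $h$, and
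\[
\sqrt{h/2}\,\|\nu\|\ge\sqrt s\,(1-\kappa)r(t)\ge(1-\eta)r(t).
\]
The likelihood ratio with respect to pure noise is $\bar\Lambda:=M^{-1}\sum_{i=1}^M\Lambda(Z_i)$, where
\[
Z_i:=\frac1{\sqrt{2h}}\,F\Big(\sum_{l=2ih+1}^{(2i+1)h}X_l-\sum_{l=(2i-1)h+1}^{2ih}X_l\Big).
\]
Under pure noise, the $Z_i$ are independent standard Gaussian vectors. The truncated variable $\Lambda\,\mathbb I\{\Lambda\le B\}$ has variance at most $B$. Together with \eqref{e:trunc}, this gives
\[
\E|\bar\Lambda-1|\le2e^{-\kappa^2t}+\sqrt{B/M}\le2e^{-\kappa^2t}+2e^{-\kappa t}\to0 ,
\]
which completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{APV} Abdalla, P., Paouris, G. and Vershynin, R. (2026). On the geometry of Gaussian mean shift detection. arXiv:2611.14264.
\bibitem{BTDK} Bastian, P., Tieplova, D., D\"ornemann, N. and Kutta, T. (2026). Change point detection and localization in high-dimensional time series. arXiv:2608.14344.
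\bibitem{Bor} Borell, C. (1982). Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180.
\bibitem{BI} Butucea, C. and Ingster, Y. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. \emph{Bernoulli} 19.
\bibitem{CW} Chan, H. P. and Walther, G. (2013). Detection with the scan and the average likelihood ratio. \emph{Statist. Sinica} 23.
\bibitem{DJ} Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32.
\bibitem{DS} D\"umbgen, L. and Spokoiny, V. (2001). Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29.
\bibitem{EM} El Alaoui, A. and Montanari, A. (2022). An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory} 68.
\bibitem{Fan} Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39.
\bibitem{GSV} Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51.
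\bibitem{IS} Ingster, Y. and Suslina, I. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\bibitem{JN} Juditsky, A. and Nemirovski, A. (2016). Hypothesis testing via affine detectors. \emph{Electron. J. Stat.} 10.
\bibitem{KM} K\"ohne, J. and Mies, F. (2025). At the edge of Donsker's theorem: asymptotics of multiscale scan statistics. Preprint.
\bibitem{KDW} Kutta, T., Dette, H. and Wang, S. (2025). Multiscale change point detection for functional time series. arXiv:2511.06870.
\bibitem{LCWY} Li, M., Chen, Y., Wang, T. and Yu, Y. (2023). Robust mean change point testing in high-dimensional data with heavy tails. arXiv:2305.18987.
\bibitem{LGS} Liu, H., Gao, C. and Samworth, R. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49.
\bibitem{LHV} Liu, J., van Handel, R. and Verd\'u, S. (2020). Second-order converses via reverse hypercontractivity. \emph{Math. Stat. Learn.} 2.
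\bibitem{PCV} Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. \emph{Electron. J. Stat.} 17.
\bibitem{RW} Ramdas, A. and Wang, R. (2024). Hypothesis testing with e-values. arXiv:2410.23614.
\bibitem{Rob} Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. \emph{Ann. Math. Statist.} 41.
\bibitem{Tal} Talagrand, M. (1987). Regularity of Gaussian processes. \emph{Acta Math.} 159.
\bibitem{vH} van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.
\bibitem{Ver} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\end{thebibliography}

\end{document}
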